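\documentclass{amsart}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Short geodesics and small knots]{The shortest geodesic of a non-Haken 3-manifold need not be a small knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lopez conjectured that every closed irreducible non-Haken 3-manifold contains a small knot. We show that in a hyperbolic manifold the natural geometric candidates for such a knot can fail. For every $m$ there are closed hyperbolic non-Haken manifolds in which each of the $m$ shortest geodesics has a closed essential surface in its complement. In the same manifolds, no knot whose complement has least volume is small. The conjecture itself is not settled.
\end{abstract}

\maketitle

\section{Introduction}

A knot is \emph{small} if its exterior is irreducible and contains no closed essential surface. Hatcher \cite{H} proved that all but finitely many surgeries on a small knot give non-Haken manifolds. Lopez \cite{L1}, \cite{L2} conjectured a converse: every closed, orientable, irreducible, non-Haken 3-manifold contains a small knot. Small knots have been constructed in the 3-sphere \cite{O}, \cite{Wo}, in spherical manifolds \cite{I} and in some Haken manifolds \cite{M}, and Agol \cite{Ag} found small links with arbitrarily many components. No general method of finding a small knot in a given manifold is known.

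If the manifold is hyperbolic, its geometry singles out two candidates. One is the shortest closed geodesic. The other is a knot whose complement has least volume. When the manifold is obtained by a long surgery on a small hyperbolic knot, the shortest geodesic is the core of the surgery, and so it is small. This suggests a geometric form of the conjecture: \emph{is the shortest geodesic of a closed hyperbolic non-Haken 3-manifold always a small knot?}

We answer this question in the negative. It does not help to assume that the geodesic is very short, or to search among the $m$ shortest geodesics for any fixed $m$. The least volume candidate fails in the same examples. These results fall short of deciding the conjecture of Lopez, since our manifolds do contain small knots. As far as we know they are new. The closest earlier work we are aware of is that of Baker \cite{B}, who found knots with lens space surgeries whose exteriors contain closed essential surfaces. This already shows that a knot in a non-Haken manifold can be far from small.

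The construction goes as follows. Take a Montesinos knot made of three rational tangles, and put a crossing circle around each twist region. Twisting along the circles keeps the knot small, so a suitable surgery on it is non-Haken, and for large twisting the circles become the shortest geodesics. Now remove one circle. It obstructs the compression of the Conway sphere around its tangle, so this sphere becomes essential. A theorem of Culler, Gordon, Luecke and Shalen \cite{CGLS} then converts the sphere into a closed essential surface which survives the surgery.

Section 2 contains the statements and the known results that we use. The proofs are in Sections 3 and 4.

\section{Statement of results}

All 3-manifolds and surfaces are compact, connected and orientable. Closed incompressible surfaces have positive genus. A surface is \emph{essential} if it is incompressible, $\partial$-incompressible and not $\partial$-parallel. A knot is \emph{large} if its exterior contains a closed essential surface. A manifold is \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume, and a knot or link is hyperbolic if its exterior is. By a \emph{geodesic} we mean a primitive, unoriented closed geodesic. We write $Y(s)$ for the Dehn filling of $Y$ along a slope $s$, and $\Delta(s,s')$ for the minimal intersection number of two slopes.

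\begin{theorem}\label{main}
Let $m\geq 3$. There are a number $\epsilon>0$ and a sequence $M_1,M_2,\dots$ of pairwise non-homeomorphic closed hyperbolic 3-manifolds with the following properties.
\begin{enumerate}
\item $M_j$ is non-Haken and has Heegaard genus at most 3.
\item $M_j$ has exactly $m$ geodesics of length less than $\epsilon$. They are simple, and their lengths tend to 0 as $j\to\infty$.
\item Each of these $m$ geodesics is a large knot in $M_j$.
\end{enumerate}
For $m=3$ the $M_j$ can be taken to be integral homology spheres.
\end{theorem}

\begin{theorem}\label{volume}
For the sequence constructed in Theorem \ref{main} there is $\delta>0$ such that, for all sufficiently large $j$, every small hyperbolic knot $J\subset M_j$ satisfies
$$\vol(M_j-J)>\vol(M_j)+\delta.$$
For all sufficiently large $j$, every hyperbolic knot in $M_j$ whose complement has least volume is large.
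\end{theorem}

The closed surfaces come from the next criterion.

\begin{theorem}\label{criterion}
Let $K\cup C$ be a hyperbolic link in $S^3$, with $C$ a trivial knot. Let $Y$ be its exterior and $\mu$ the meridian of $K$. Suppose that $Y$ contains a separating incompressible surface $P$ with $\chi(P)<0$, whose boundary is non-empty and consists of meridians of $K$. Let $r$ be a slope on $\partial N(K)$ such that $\Delta(r,\mu)\geq 2$ and $Y(r)$ is hyperbolic. Then $Y(r)$ contains a closed essential surface.
\end{theorem}

We use the following known results.

\medskip
\noindent{\bf (A)} (Thurston \cite{T}.) Let $Y$ be hyperbolic, with non-empty boundary. There is a finite set of slopes on each boundary torus such that filling any of the tori along slopes outside these sets gives a hyperbolic manifold.

Moreover, there is $\epsilon>0$ with the following property. Fill all the tori along sequences of slopes which leave every finite set. Then eventually the cores of the filling solid tori are exactly the geodesics of length less than $\epsilon$. Their lengths tend to 0, and the volumes tend to $\vol(Y)$. Any hyperbolic filling of $Y$ has smaller volume than $Y$.

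\medskip
\noindent{\bf (B)} (Hatcher \cite{H}.) Let $Y$ be irreducible, with boundary a union of tori, and let $T$ be one of them. Only finitely many slopes on $T$ are slopes of essential surfaces whose boundary is non-empty and contained in $T$. Call this finite set $\mathcal B(Y,T)$.

\medskip
We need the usual consequence: \emph{if $s\notin\mathcal B(Y,T)$ and $Y(s)$ is irreducible, then every closed incompressible surface $F\subset Y(s)$ can be isotoped into $Y$.} To see this, isotope $F$ to meet the filling solid torus in the least number of meridian disks. Suppose this number is positive. Then $F\cap Y$ is incompressible, by minimality and irreducibility. It is connected and has positive genus, and its boundary lies on a torus, so it is essential. Hence $s\in\mathcal B(Y,T)$, a contradiction.

\medskip
\noindent{\bf (C)} (\cite[Theorem 2.0.3]{CGLS}.) Let $X$ be irreducible, with boundary an incompressible torus and first Betti number 1. Let $\mu$ be the boundary slope of an essential surface in $X$. Then one of the following holds:
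\begin{enumerate}
\item $X(\mu)$ is Haken;
\item $X(\mu)$ is a connected sum of two non-trivial lens spaces;
\item $X$ contains a closed incompressible surface which remains incompressible in $X(r)$ whenever $\Delta(r,\mu)>1$;
\item $X$ fibers over the circle, with fiber a planar surface of slope $\mu$.
\end{enumerate}

\medskip
\noindent{\bf (D)} (Wu \cite{Wu}, and \cite[Theorem 2.4.3]{CGLS}.) Let $Q$ be irreducible, $T$ a torus in $\partial Q$, and $P\subset\partial Q-T$ a surface with $\chi(P)<0$ which is incompressible in $Q$. If no incompressible annulus joins $P$ to $T$, then $P$ compresses in $Q(u)$ for at most three slopes $u$ on $T$. If such an annulus exists and has slope $u_0$ on $T$, then $P$ is incompressible in $Q(u)$ whenever $\Delta(u,u_0)>1$. In both cases $P$ stays incompressible for infinitely many slopes $u$.

\medskip
\noindent{\bf (E)} (Oertel \cite{O}.) A Montesinos knot with three rational tangles is small.

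\medskip
\noindent{\bf (F)} (Adams \cite{Ad}; see also \cite[Section 2]{FP}.) Take a prime, twist-reduced knot diagram with at least two twist regions. The link obtained by adding a crossing circle at each twist region is hyperbolic.

\section{Proof of Theorems \ref{criterion} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $T=\partial N(C)$ and $N=Y(r)$. Cut $Y$ along $P$, and apply (D) to the side which contains $T$. It follows that $P$ is incompressible in $Y(u)$ for infinitely many slopes $u$ on $T$. By (A) and (B) we can choose one of these slopes so that
\begin{enumerate}
\item $u$ is not the longitude of $C$;
\item $Y(u)$ and $N(u)$ are hyperbolic;
\item $u\notin\mathcal B(N,T)$.
\end{enumerate}

Put $X=Y(u)$. Since $C$ is trivial, $X(\mu)$ is $S^3$ or a lens space with finite fundamental group. In particular $X$ has first Betti number 1. The surface $P$ is incompressible in $X$ and $\chi(P)<0$, so it is essential, and $\mu$ is a boundary slope of $X$.

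Apply (C). The first two alternatives are impossible because $\pi_1(X(\mu))$ is finite. So is the fourth, which would give $X(\mu)=S^1\times S^2$. As $\Delta(r,\mu)\geq2$, we obtain a closed incompressible surface $F$ in $X(r)=N(u)$.

By the choice of $u$ and the consequence of (B), $F$ can be isotoped into $N$. It is incompressible there. It is not parallel to $T$, for then it would bound a solid torus in $N(u)$. So $F$ is essential in $N$.
\end{proof}

We turn to Theorem \ref{main}. Fix $m\geq3$ and let $k=m-2$. Let $K$ be the Montesinos link formed by the three rational tangles of fractions
$$\frac13,\qquad \frac13,\qquad
\frac pq=\cfrac{1}{c_1+\cfrac{1}{c_2+\cfrac{1}{\ddots+\cfrac1{c_k}}}},$$
where $c_l=3$ for $l\leq2$ and $c_l=2$ for $l\geq3$.

The numerators of the convergents of $p/q$ satisfy $p_1=1$, $p_2=3$ and $p_l=2p_{l-1}+p_{l-2}$, so $p$ is odd. The determinant of $K$ is $6q+9p$, which is odd, so $K$ is a knot. Its standard diagram is reduced, alternating, prime and twist-reduced. It has $m$ twist regions: one in each of the first two tangles, and $k$ in the third.

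Let $C_1,\dots,C_m$ be the crossing circles of these regions. Each of them lies inside the ball of the tangle containing its region. Let $E$ be the exterior of $K\cup C_1\cup\dots\cup C_m$, with boundary tori $T_0=\partial N(K)$ and $T_i=\partial N(C_i)$. By (F), $E$ is hyperbolic. Let $\mu\subset T_0$ be the meridian of $K$.

For $n\geq0$, let $\alpha_i(n)$ be the slope on $T_i$ whose filling adds $n$ full twists to the $i$-th region, in the direction of its crossings. For $\mathbf n=(n_1,\dots,n_m)$, filling every $T_i$ with $i\geq1$ along $\alpha_i(n_i)$ gives the exterior of a knot $K_{\mathbf n}\subset S^3$, whose meridian is $\mu$. This is again a Montesinos knot with three rational tangles, all of denominator at least 3. It has a reduced alternating diagram, so it is non-trivial.

We now choose the slopes, in a definite order. By (A) and (B) there is a slope $r$ on $T_0$ such that
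$$\Delta(r,\mu)\geq2,\qquad r\notin\mathcal B(E,T_0),$$
and $r$ lies outside the finite set given by (A) for $E$. Fix $r$ and let $Z=Z_0=E(r)$.

Given $j$, choose $n_1,\dots,n_m\geq j$ one after another, and put $Z_i=Z_{i-1}(\alpha_i(n_i))$. We require that $\alpha_i(n_i)$ lies outside the finite set given by (A) for $E$, and that
$$\alpha_i(n_i)\notin\mathcal B(Z_{i-1},T_i).$$
At each step this excludes only finitely many values of $n_i$. Define $M_j=Z_m$, and let $\gamma_i\subset M_j$ be the core of the solid torus attached to $T_i$, for $1\leq i\leq m$.

Every manifold obtained from $E$ by doing some of these $m+1$ fillings is hyperbolic, and in particular irreducible. Also $M_j$ is the result of surgery on $K_{\mathbf n}$ along $r$.

\begin{claim}
$M_j$ is non-Haken.
\end{claim}

\begin{proof}
Suppose that $F$ is a closed incompressible surface in $M_j=Z_m$. By the consequence of (B), $F$ can be isotoped into $Z_{m-1}$, where it is still incompressible. Repeating this, we isotope $F$ into $Z_{m-2},\dots,Z_0$, and finally into $E$.

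Thus $F$ lies in the exterior of $K_{\mathbf n}$, and it is incompressible there. By (E) it is parallel to $T_0$. Then it bounds a solid torus in $M_j$, a contradiction.
\end{proof}

Now fix $i$, with $1\leq i\leq m$. Let $\mathbf n'$ be obtained from $\mathbf n$ by replacing $n_i$ with 0, and write $K'=K_{\mathbf n'}$. Let $Y$ be obtained from $E$ by filling $T_l$ along $\alpha_l(n_l)$ for all $l\neq0,i$. Then $Y$ is the exterior of the link $K'\cup C_i$, and $Y(r)$ is the exterior of $\gamma_i$ in $M_j$. Both are hyperbolic.

Let $B$ be the ball of the rational tangle of $K'$ which contains $C_i$. Let $P=\partial B\cap Y$. This is a separating sphere with four holes, whose boundary consists of meridians of $K'$.

\begin{claim}
$P$ is incompressible in $Y$.
\end{claim}

\begin{proof}
Suppose that $D$ is a compression disk. A sphere meets $K'$ in an even number of points, so $\partial D$ has two of the four points of $K'\cap\partial B$ on each side.

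Suppose first that $D$ lies outside $B$. The tangle outside $B$ is the sum of two rational tangles of denominator at least 3. Its double branched cover is a Seifert fibered space over a disk with two exceptional fibers, so it has incompressible boundary. But $D$ lifts to a disk bounded by an essential curve on this boundary torus, which is impossible.

Suppose now that $D\subset B$. Then $D$ cuts $B$ into two balls, each containing one string of the tangle. Each string is unknotted in its ball, since a rational tangle has no local knots. One of the two balls, say $B'$, contains $C_i$.

The sphere $\partial B'$ meets the link in two points, so $A=\partial B'\cap Y$ is an annulus with meridional boundary. It is incompressible, because $\partial Y$ is. It is not $\partial$-parallel inside $B'$, since $B'$ contains $C_i$. It is not $\partial$-parallel outside $B'$, since $K'$ is non-trivial and so its arc outside $B'$ is knotted. Therefore $A$ is essential, which contradicts the hyperbolicity of $Y$.
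\end{proof}

\begin{claim}
Each $\gamma_i$ is a large knot in $M_j$.
\end{claim}

\begin{proof}
The circle $C_i$ is a trivial knot and $\Delta(r,\mu)\geq2$. By Claim 2, Theorem \ref{criterion} applies to $K'\cup C_i$, $P$ and $r$. So the exterior $Y(r)$ of $\gamma_i$ contains a closed essential surface.
\end{proof}

The manifold $Z$ does not depend on $j$, and $M_j$ is obtained by filling its $m$ boundary tori along slopes which leave every finite set as $j\to\infty$. By (A) there is $\epsilon>0$ such that, for large $j$, the geodesics of $M_j$ of length less than $\epsilon$ are exactly $\gamma_1,\dots,\gamma_m$, and their lengths tend to 0. After passing to a subsequence this holds for all $j$. By Mostow rigidity we may also assume that the $M_j$ are pairwise non-homeomorphic.

The knot $K_{\mathbf n}$ has a 3-bridge presentation, so it has tunnel number at most 2. Hence $M_j$ has Heegaard genus at most 3.

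Finally, suppose that $m=3$. Then $K$ is the $(3,3,3)$ pretzel knot, and each $C_i$ has linking number zero with $K$. So twisting does not change the longitude on $T_0$. Choose $r=1/a$, with $a$ a large integer. Then every $M_j$ is an integral homology sphere. This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{volume}}

Suppose that there is no such $\delta$. Then, along a subsequence, there are small hyperbolic knots $J_j\subset M_j$ whose exteriors $X_j$ satisfy
$$\vol(X_j)-\vol(M_j)\longrightarrow0.$$
These volumes are bounded, because $\vol(M_j)<\vol(Z)$.

By the theorem of J\o rgensen and Thurston \cite{T}, after passing to a further subsequence there is a hyperbolic manifold $W$, with a distinguished boundary torus $T$, with the following property. Each $X_j$ is obtained by filling the other boundary tori of $W$, if there are any, along slopes which leave every finite set, and $\vol(X_j)\to\vol(W)$. Therefore $\vol(M_j)\to\vol(W)$. Let $s_j\subset T$ be the meridian of $J_j$.

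Suppose that $s_j$ leaves every finite set. By (A), applied to $W$, the knots $J_j$ are eventually isotopic to geodesics whose lengths tend to 0. By Theorem \ref{main} they are then large, a contradiction.

So we may assume that $s_j=s$ is constant. Consider the representations
$$\rho_j\colon\pi_1(W)\longrightarrow\pi_1(M_j)\longrightarrow PSL_2(\mathbb C)$$
given by the Dehn fillings and the hyperbolic structures of the $M_j$. The volume of $\rho_j$ is $\vol(M_j)$, which tends to $\vol(W)$. Francaviglia and Savini \cite{FS} proved that representations of $\pi_1(W)$ whose volumes tend to $\vol(W)$ converge, after conjugation, to the discrete faithful representation. This is impossible, because every $\rho_j$ kills the non-trivial element $s$. The first assertion follows.

For the second, note that the exterior of $\gamma_1$ is hyperbolic and is a filling of $Z$. So
$$\vol(M_j)<\vol(M_j-\gamma_1)<\vol(Z),$$
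and the left side tends to the right side. For large $j$, then, a hyperbolic knot in $M_j$ with complement of least volume has complement of volume less than $\vol(M_j)+\delta$. By the first assertion it is not small. Its exterior is irreducible, so it is large. This completes the proof of Theorem \ref{volume}.

\medskip
The core of the solid torus attached to $T_0$ has the same exterior as $K_{\mathbf n}$, so it is a small knot in $M_j$. Thus the conjecture of Lopez holds for our examples. We do not know whether, for every $L$, there is a closed hyperbolic non-Haken 3-manifold in which no geodesic of length at most $L$ is a small knot.

\begin{thebibliography}{CGLS}

\bibitem[Ad]{Ad} C. Adams, \emph{Augmented alternating link complements are hyperbolic}, in Low-dimensional topology and Kleinian groups, London Math. Soc. Lecture Note Ser. 112 (1986), 115--130.

\bibitem[Ag]{Ag} I. Agol, \emph{Small 3-manifolds of large genus}, Geom. Dedicata 102 (2003), 53--64.

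\bibitem[B]{B} K. Baker, \emph{Closed essential surfaces in the complements of large volume Berge knots}, arXiv:math/0509082.

\bibitem[CGLS]{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. 125 (1987), 237--300.

\bibitem[FS]{FS} S. Francaviglia and A. Savini, \emph{Volume rigidity at ideal points of the character variety of hyperbolic 3-manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 20 (2020), 1325--1344.

\bibitem[FP]{FP} D. Futer and J. Purcell, \emph{Links with no exceptional surgeries}, Comment. Math. Helv. 82 (2007), 629--664.

\bibitem[H]{H} A. Hatcher, \emph{On the boundary curves of incompressible surfaces}, Pacific J. Math. 99 (1982), 373--377.

\bibitem[I]{I} K. Ichihara, \emph{Hyperbolic small knots in spherical manifolds}, arXiv:2506.01041.

\bibitem[L1]{L1} L. M. Lopez, \emph{Alternating knots and non-Haken 3-manifolds}, Topology Appl. 48 (1992), 117--146.

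\bibitem[L2]{L2} L. M. Lopez, \emph{Small knots in Seifert fibered 3-manifolds}, Math. Z. 212 (1993), 123--139.

\bibitem[M]{M} H. Matsuda, \emph{Small knots in some closed Haken 3-manifolds}, Topology Appl. 135 (2004), 149--183.

\bibitem[O]{O} U. Oertel, \emph{Closed incompressible surfaces in complements of star links}, Pacific J. Math. 111 (1984), 209--230.

\bibitem[T]{T} W. Thurston, \emph{The geometry and topology of 3-manifolds}, lecture notes, Princeton University, 1978--80, Chapters 5 and 6.

\bibitem[Wo]{Wo} W. Worden, \emph{Small knots of large Heegaard genus}, arXiv:1907.06820.

\bibitem[Wu]{Wu} Y.-Q. Wu, \emph{Incompressibility of surfaces in surgered 3-manifolds}, Topology 31 (1992), 271--279.

\end{thebibliography}

\end{document}
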